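\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\RR}{\mathbf R}
\newcommand{\ov}{\overline}

\title{\bf A Short Proof of Hirsch's Index Theorem\\ for Homoclinic Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an open 2-cell enclosed by a stable arc and an unstable arc
of a direct saddle $p$ of a surface homeomorphism $f$. Hirsch proved
that for every $n\ge1$ the $n$-periodic orbits contained in $V$ have
total index $1$ or $2$ for $f^n$, according as $V$ fills one or three
quadrants at $p$. We give a short proof. When the cell is drawn as a
triangle, the displacement of $f^n$ omits a vertical direction on the
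boundary of the relevant domain. The index is then found by solving a
linear equation near $p$.
\end{abstract}

\section{Introduction}

Homoclinic points have been a sign of complicated dynamics since
Poincar\'e. By Smale's theorem \cite{Sm}, a transverse one produces a
horseshoe for some iterate of the map, but the theorem does not say
which iterate. Collins \cite{Co} obtains periodic orbits from a finite
piece of the homoclinic tangle, by cutting along unstable curves and
applying relative Nielsen theory. In the plane, Hirsch \cite{Hi1} showed
that any homoclinic point, transverse or not, forces a second fixed
point. In \cite{Hi2} he located such fixed points and treated all
periods at once. His result, Theorem \ref{th:main} below, says:

\medskip\noindent
{\em If a simple homoclinic loop at a direct saddle bounds a 2-cell, the
$n$-periodic orbits inside the cell have total index $1$ or $2$. The
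value is the same for all $n$, and is read off from the corner of the
cell at the saddle.}
\medskip

Hirsch's proof, the only earlier one known to me, replaces $f$ by a
self-map of the closed cell $D$. An orientation argument shows that
$f(D)$ can leave $D$ only across the stable arc, and Tietze's theorem
then gives a suitable retraction $r\colon D\cup f(D)\to D$. The periodic
points of $r\circ f$ are matched with those of $f$. Finally the
Lefschetz theorem is applied, after a second retraction has been used to
find the index at each kind of corner.

The proof given here works with $f^n$ itself and needs none of these
steps. Draw $D$ as a triangle, with the stable arc as its floor and the
unstable arc as its roof. An orbit segment $z,\dots,f^n(z)$ in $D$ that
touches the loop must begin on the roof or end on the floor. In either
case $f^n(z)$ is not directly above $z$. Hence, among segments that stay
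inside the cell, the algebraic number of solutions of
\[ f^n(z)=z+(0,t) \]
is the same for all $t>0$, and it is zero because there are no solutions
for large $t$. For small $t$ this number is the index we want, plus the
contribution of one or two explicit solutions near the saddle, each of
sign $-1$. The only tools are the Schoenflies theorem, to draw the
triangle, and the basic properties of degree.

The general ideas have precedents. Indices of iterates are computed from
entry and exit conditions in Conley index theory and in work on
topological horseshoes; see Srzednicki \cite{Sr} and Zgliczy\'nski
\cite{Zg}. Showing that a degree vanishes by finding an omitted
direction is classical, and is done locally at the corner in \cite{Hi2}.
Counting by sectors goes back to the Poincar\'e--Bendixson index formula.

Section \ref{sec:statement} gives the definitions, the theorem and two of
Hirsch's applications. The proof occupies Section \ref{sec:proof}.

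\section{The theorem and two applications}\label{sec:statement}

Let $f$ be a homeomorphism of a surface $X$. A point is
{\em $n$-periodic} if it belongs to the fixed point set $\Fix(f^n)$. A
fixed point $p\notin\partial X$ is a {\em direct saddle} if, in some
chart centered at $p$, the map is given near the origin by
\[ (x,y)\mapsto(\lambda x,\mu y),\qquad 0<\lambda<1<\mu. \]
We call this chart {\em diagonalizing}. The local $x$- and $y$-axes
extend by iteration to the {\em stable} and {\em unstable curves}. These
are parametrized by continuous injections of $\RR$, and $f$ multiplies
the parameters by $\lambda$ and $\mu$ respectively.

Suppose the two curves meet at $p'\ne p$. Let $J_s$ and $J_u$ be the
stable and unstable arcs from $p$ to $p'$. Their union $\Lambda$ is a
{\em homoclinic loop}. From the parametrizations,
\begin{equation}\label{eq:inv}
f(J_s)\subset J_s,\qquad f^{-1}(J_u)\subset J_u,\qquad
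\Lambda\cap\Fix(f^n)=\{p\}\quad(n\ge1).
\end{equation}
The loop is {\em simple} if $J_s\cap J_u=\{p,p'\}$. If a simple loop is
the boundary of a closed 2-cell $D\subset X$, the open set
$V=D\setminus\Lambda$ is a {\em homoclinic cell}. In a diagonalizing
chart, $\Lambda$ consists near $p$ of two perpendicular half-axes. So
near $p$ the cell fills either one quadrant or three. It is called
{\em positive} in the first case and {\em negative} in the second.

We use the Brouwer degree $\deg(v,\Omega,c)$, defined for a bounded open
set $\Omega\subset\RR^2$, a continuous map $v\colon\ov\Omega\to\RR^2$
and a point $c\notin v(\partial\Omega)$. It has the following properties
\cite[Chapter 1]{De}.
\begin{description}
\item[(D1)] It is locally constant in $c$, and is zero if
$c\notin v(\ov\Omega)$.
\item[(D2)] If finitely many disjoint open subsets of $\Omega$ cover
$v^{-1}(c)$, it is the sum of the degrees on these subsets.
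\item[(D3)] If $v$ is the restriction of an invertible linear map and
$c\in v(\Omega)$, it is the sign of the determinant.
\end{description}

A {\em block} of fixed points of a map $g$ is a compact, relatively open
subset $B$ of $\Fix(g)$. Its fixed point index $\Ind(g,B)$ is a
topological invariant \cite{Do}. In any chart it equals
$\deg(\mathrm{id}-g,\Omega,0)$, where $\Omega$ is a bounded open
neighborhood of $B$ whose closure contains no other fixed points.

\begin{hypothesis}\label{hyp}
From here on:
\begin{itemize}
\item $f$ is a homeomorphism of a surface $X$, with a direct saddle $p$;
\item $\Lambda=J_s\cup J_u$ is a simple homoclinic loop at $p$;
\item $V$ is a homoclinic cell bounded by $\Lambda$, with closure $D$.
\end{itemize}
\end{hypothesis}

In \cite{Hi2} the surface is oriented and $f$ preserves orientation; we
shall not need this. Put $\rho=1$ if $V$ is positive and $\rho=2$ if $V$
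is negative, and let
\[ V_n=V\cap f^{-1}(V)\cap\dots\cap f^{-(n-1)}(V). \]

\begin{theorem}[Hirsch]\label{th:main}
For every $n\ge1$, the set $B=\Fix(f^n)\cap V_n$ is a block for $f^n$,
and $\Ind(f^n,B)=\rho$.
\end{theorem}

The next two consequences, both from \cite{Hi2}, show how the theorem is
used. They play no part in its proof.

\subsection{Loops on the sphere}

\begin{corollary}
If $X=S^2$, the fixed points of $f$ have total index $1$ on one side of
$\Lambda$ and $2$ on the other.
\end{corollary}

\begin{proof}
Both sides are homoclinic cells, by the Schoenflies theorem. One fills a
single quadrant at $p$ and the other fills the remaining three.
\end{proof}

\subsection{Orbits of period $2^k$}

\begin{corollary}
Suppose $f$ is a diffeomorphism, and each orbit in $V$ whose least period
is a power of $2$ is a hyperbolic saddle. Then $V$ contains an orbit of
least period $2^k$ for each $k\ge0$.
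\end{corollary}

\begin{proof}
For $n=2^k$ the block $B$ is finite, so some $q\in B$ has positive
index. As $q$ is a saddle, $df^n_q$ has an eigenvalue less than $-1$. If
the least period $d$ of $q$ were smaller than $n$, then $df^n_q$ would be
an even power of $df^d_q$. This is impossible, since $df^d_q$ has real
eigenvalues.
\end{proof}

\section{Fixed point indices and translations}\label{sec:proof}

Let $m=2\rho-1$ be the number of quadrants that $D$ fills at $p$, and put
$w_k=(1,k)$ for $0\le k\le m$. Let $\Delta$ be the closed triangle with
vertices $(0,0)$, $(2,0)$ and $w_m$. Its horizontal side is the
{\em floor}, and the other two sides form the {\em roof}. The left half
of $\Delta$ is the union of $m$ {\em sectors}, the $k$th having vertices
$0,w_{k-1},w_k$ (Figure \ref{fig}). When working in the $k$th sector we
write $\{w_{k-1},w_k\}=\{s,u\}$, where $s$ has the even subscript. Note
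that the first coordinate of $as+bu$ is $a+b$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=1.1cm,>=stealth]
\fill[gray!25] (0,0)--(1,0)--(1,1)--cycle;
\draw[thick] (0,0)--(2,0)--(1,1)--cycle;
\draw[dotted] (1,0)--(1,1);
\draw[thick,->] (0.8,0)--(0.55,0);
\draw[thick,->] (0,0)--(0.65,0.65);
\node[left] at (0,0) {$p$}; \node[right] at (2,0) {$p'$};
\node[below] at (1,0) {$J_s$}; \node[above right] at (1.5,0.5) {$J_u$};
\begin{scope}[shift={(2.9,0)}]
\fill[gray!25] (0,0)--(1,0)--(1,1)--cycle;
\fill[gray!25] (0,0)--(1,2)--(1,3)--cycle;
\draw[thick] (0,0)--(2,0)--(1,3)--cycle;
\draw (1,1)--(0,0)--(1,2);
\draw[dotted] (1,0)--(1,3);
\draw[thick,->] (0.8,0)--(0.55,0);
\draw[thick,->] (0.6,0.6)--(0.65,0.65);
\draw[thick,->] (0.62,1.24)--(0.57,1.14);
\draw[thick,->] (0,0)--(0.65,1.95);
\node[left] at (0,0) {$p$}; \node[right] at (2,0) {$p'$};
\node[below] at (1,0) {$J_s$}; \node[above right] at (1.5,1.5) {$J_u$};
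\end{scope}
\end{tikzpicture}
\caption{\small A positive and a negative cell drawn as triangles. In the
$\rho$ shaded sectors the unstable edge lies above the stable edge.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:chart}
$D$ can be identified homeomorphically with $\Delta$ so that $p$ is the
origin, $J_s$ is the floor, $J_u$ is the roof, and in each sector
\begin{equation}\label{eq:lin}
f(as+bu)=\lambda a\,s+\mu b\,u\qquad(a,b\ge0,\ \ a+b\le1/\mu).
\end{equation}
\end{lemma}

\begin{proof}
Rescale a diagonalizing chart so that the square $|x|+|y|\le1$ is a small
neighborhood of $p$. Its intersection $S$ with $D$ consists of $m$
triangles with vertices $0,e_{k-1},e_k$. Here $e_0,\dots,e_m$ are unit
vectors on successive half-axes, alternately stable and unstable, with
$e_0\in J_s$ and $e_m\in J_u$. Map $S$ onto the left half of $\Delta$,
linearly on each triangle, by $e_k\mapsto w_k$. This gives
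\eqref{eq:lin}.

The polygonal arc $e_0e_1\cdots e_m$ meets $\Lambda$ only at its
endpoints. By the Schoenflies theorem such an arc cuts $D$ into two
closed 2-cells, here $S$ and a second cell $S'$. The boundary of $S'$
consists of this arc, on which the map is already defined, and the
remaining parts of $J_s$ and $J_u$. Send these parts homeomorphically to
the segments from $w_0$ and $w_m$ to $(2,0)$. We now have a homeomorphism
from $\partial S'$ to the boundary of the right half of $\Delta$, and it
extends over $S'$ by coning.
\end{proof}

Fix $n\ge1$, and let $U=V_{n+1}$ be the open set of points $z$ such that
$z,f(z),\dots,f^n(z)$ all lie in $V$. Then $B=\Fix(f^n)\cap U$.

\begin{lemma}\label{lem:bdry}
If $z\in\partial U$, then $z\in J_u$ or $f^n(z)\in J_s$.
\end{lemma}

\begin{proof}
The points $z,\dots,f^n(z)$ lie in $D$ but not all in $V$, so one of them
lies in $J_u$ or in $J_s$. By \eqref{eq:inv}, in the first case all the
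earlier points lie in $J_u$, and in the second all the later points lie
in $J_s$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Identify $D$ with $\Delta$ by Lemma \ref{lem:chart}. Since $\ov U$ and
$f^n(\ov U)$ lie in $D$, we can define
\[ v\colon\ov U\to\RR^2,\qquad v(z)=z-f^n(z). \]
Put $\epsilon=\mu^{-n}$, and consider the {\em tip}
$T=\Delta\cap\{x\le\epsilon\}$ and the open set $U'=U\setminus T$. On $T$
formula \eqref{eq:lin} can be iterated $n$ times. It moves no point of
$V$ onto the floor or the roof, so $T\cap V\subset U$ and
$T\subset\ov U$. In each sector of the tip,
\begin{equation}\label{eq:v}
v(as+bu)=(1-\lambda^n)a\,s-(\mu^n-1)b\,u .
\end{equation}
This is a linear map with negative determinant.

\medskip\noindent{\em $B$ is a block.}
The only zero of $v$ in $T$ is $p$, by \eqref{eq:v}. The only zero in
$\partial U$ is also $p$, by Lemma \ref{lem:bdry} and \eqref{eq:inv}.
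Hence $B$ lies in $U'$ and is the whole zero set of $v$ in the compact
set $\ov{U'}$. So $B$ is a block, and
\begin{equation}\label{eq:ind}
\Ind(f^n,B)=\deg(v,U',0).
\end{equation}

\noindent{\em The degree on $U$.}
Let $c_t=(0,-t)$ with $t>0$. If $v(z)=c_t$, then $f^n(z)$ lies directly
above $z$, and both points are in $\Delta$. So $z$ is not on the roof and
$f^n(z)$ is not on the floor. By Lemma \ref{lem:bdry},
$z\notin\partial U$. Thus $\deg(v,U,c_t)$ is defined for all $t>0$. Since
$v$ is bounded, (D1) gives
\begin{equation}\label{eq:zero}
\deg(v,U,c_t)=0\qquad\text{for all }t>0.
\end{equation}

\noindent{\em The solutions in the tip.}
In the $k$th sector $c_t=\pm t(s-u)$, with the plus sign for odd $k$ and
the minus sign for even $k$. By \eqref{eq:v}, the equation $v(as+bu)=c_t$
reads
\[ a=\frac{\pm t}{1-\lambda^n},\qquad b=\frac{\pm t}{\mu^n-1}. \]
We need $a,b\ge0$, so there is no solution for even $k$. For each of the
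$\rho$ odd values of $k$, and small $t>0$, there is exactly one, and it
is interior to the sector and to $T$. By (D3), $v$ has degree $-1$ over
$c_t$ on a small disk about each of these $\rho$ points. All other
solutions of $v(z)=c_t$ lie in $U'$. Therefore, for small $t>0$,
\[
0=\deg(v,U,c_t)=\deg(v,U',c_t)-\rho=\Ind(f^n,B)-\rho .
\]
The first equality is \eqref{eq:zero}, the second is (D2), and the third
follows from (D1) and \eqref{eq:ind}. \qed

\begin{thebibliography}{9}

\bibitem{Co} P. Collins, {\em Dynamics forced by surface trellises}, in
Geometry and Topology in Dynamics, Contemp. Math. {\bf 246}, Amer. Math.
Soc., 1999, 65--86; arXiv:math/9907086.

\bibitem{De} K. Deimling, {\em Nonlinear Functional Analysis}, Springer,
Berlin, 1985.

\bibitem{Do} A. Dold, {\em Fixed point index and fixed point theorem for
Euclidean neighborhood retracts}, Topology {\bf 4} (1965), 1--8.

\bibitem{Hi1} M. W. Hirsch, {\em Fixed-point indices, homoclinic
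contacts, and dynamics of injective planar maps}, Michigan Math. J.
{\bf 47} (2000), 101--108.

\bibitem{Hi2} M. W. Hirsch, {\em Periodic orbits and homoclinic loops for
surface homeomorphisms}, Michigan Math. J. {\bf 47} (2000), 395--406;
corrected version, arXiv:math/0512223.

\bibitem{Sm} S. Smale, {\em Diffeomorphisms with many periodic points},
in Differential and Combinatorial Topology, Princeton Univ. Press, 1965,
63--80.

\bibitem{Sr} R. Srzednicki, {\em A generalization of the Lefschetz fixed
point theorem and detection of chaos}, Proc. Amer. Math. Soc. {\bf 128}
(2000), 1231--1239.

\bibitem{Zg} P. Zgliczy\'nski, {\em Fixed point index for iterations of
maps, topological horseshoe and chaos}, Topol. Methods Nonlinear Anal.
{\bf 8} (1996), 169--177.

\end{thebibliography}

\end{document}
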